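\documentclass[12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[colorlinks=true]{hyperref}

\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\tD}{\widetilde{\mathcal D}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
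\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GK}{GKdim}

\title[Simple modules of finite Cartan rank]
{Simple Modules of Finite Cartan Rank over the Superconformal Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every superconformal algebra of Witt, special, contact or
Cheng--Kac type, and for its perfect central extensions, we classify the
simple modules of finite uniform dimension over the enveloping algebra
of the Cartan subalgebra. The parameters are simple modules over an
algebra built from the Laurent Weyl algebra and a finite-dimensional
Lie algebra. We also determine which of these superconformal algebras
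have simple Cartan-free modules of finite rank.
\end{abstract}

\maketitle

\section{Introduction}

Superconformal algebras are simple graded Lie superalgebras of linear
growth that contain the Witt algebra. The Ramond and Neveu--Schwarz
algebras are the smallest examples with nonzero odd part. The list of
Kac and van de Leur \cite{KvdL}, enlarged by the Cheng--Kac algebra,
consists of the families \(W(N)\), \(S(N;\gamma)\), \(K^\epsilon(N)\),
\(K^{(2)}(N)\) and \(CK(6)\); see \cite{MMZ,CLY}.

We work over \(\C\). Modules are \(\Z_2\)-graded, homomorphisms are
even, and \(\Pi\) denotes parity change. Let \(R\) be one of the finite
simple Lie conformal superalgebras \cite{FK} in the following table,
where \(\gamma\in\C\) and \(\epsilon\in\{0,1/2\}\).
\[
\begin{array}{lllll}
\toprule
\text{type}&R&\deg\xi_i&\fs&\fl\\
\midrule
W(N),\ N=2,3&W_N&0&\mathfrak{gl}_N&\C\oplus(\fs\ltimes\Lambda^2\C^N)\\
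W(N),\ N\ge4&W_N&0&\mathfrak{gl}_N&\C\oplus\fs\\
S(N;\gamma),\ N\ge2&S_N&\gamma/N&\mathfrak{sl}_N&\C\oplus\fs\\
K^\epsilon(N),\ N\ge0,\ N\ne4&K_N&\epsilon&\mathfrak{so}_N&\C\oplus\fs\\
K^\epsilon(4)&K_4'&\epsilon&\mathfrak{so}_4&\C^2\oplus\fs\\
CK(6)&CK_6&0&\mathfrak{so}_6&\C\oplus\fs\\
\bottomrule
\end{array}
\]
For even \(N\ge2\), the twisted type \(K^{(2)}(N)\) has the same
\(R,\fs,\fl\) as \(K^0(N)\), with degrees \((0,\ldots,0,1/2)\). The
algebras \(W(0)\) and \(W(1)\) appear as \(K^0(0)\) and \(K^0(2)\).

Each \(R\) is built on odd variables \(\xi_1,\ldots,\xi_N\), and
contains a Virasoro element \(L\) and the currents of \(\fs\). The
degrees of the \(\xi_i\) define a grading
\(R=\bigoplus_{\alpha\in\C/\Z}R^\alpha\). Write
\(a*_\lambda b=\sum_j\frac{\lambda^j}{j!}a_{(j)}b\) for the
\(\lambda\)-bracket. Let \(\fg\) be the Lie superalgebra spanned by
symbols \(a_m\), linear in \(a\in R^\alpha\), with \(m\in\alpha\) and
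\begin{equation}
 (\partial a)_m=-ma_m,\qquad [a_m,b_n]=(a*_mb)_{m+n}.
 \label{eq:g}
\end{equation}
This is the superconformal algebra of the given type, except for
\(K^\epsilon(4)\), where it is a one-dimensional central extension of
that algebra. The types \(K^0(1)\) and \(K^{1/2}(1)\) give the
centerless Ramond and Neveu--Schwarz algebras.

Let \(\ft\) be a Cartan subalgebra of the degree-zero part of \(\fs\).
The Cartan subalgebra of \(\fg\) is \(\fh=\C L_0\oplus\ft\), where a
current \(J\) is identified with \(J_0\). A module is
\emph{finite Cartan-free} if it is free of finite rank over \(U(\fh)\).
It has \emph{finite Cartan rank} if it has finite uniform dimension
over \(U(\fh)\), that is, if it contains no infinite direct sum of
nonzero \(U(\fh)\)-submodules. This holds whenever the module is
finitely generated, or torsion-free of finite rank, over either
\(U(\fh)\) or \(\C[L_0]\). For a perfect central extension of \(\fg\)
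we use any lift of \(\fh\); see Section~\ref{subsec:weighting}.

Cartan-free modules over finite-dimensional simple Lie algebras exist
only in types \(A\) and \(C\), by Nilsson \cite{Nilsson}, and
Mendon\c ca \cite{Mendonca} extended this to finitely generated
torsion-free modules. Guo--Liu--L\"u--Zhao \cite{GLLZ} found the simple
modules over Witt algebras that are finitely generated over \(U(\fh)\).
In the superconformal setting, cuspidal weight modules are treated in
\cite{MMZ} and the works cited there. Yang--Yao--Xia \cite{YYX1,YYX2}
determined the Cartan-free modules of the lowest rank for \(N=1,2\),
and Chen--Liu--Pei \cite{CLP} constructed simple \(N=2\) modules from
Weyl algebra modules. The closest result is due to Chen--Luo--Zhao
\cite[Theorem~1.1 and Corollary~1.2]{CLZ}. For \(K^\epsilon(1)\), they
proved that every nontrivial simple module finitely generated over
\(\C[L_0]\) is, up to parity, one of the modules \(H_{\epsilon,b}(P)\)
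of Chen--Dai--Liu--Pei. We extend their classification to all the types
above, and replace finite generation by finite Cartan rank.

Let \(\D\) be generated by \(t^{\pm1}\) and \(D\), with \([D,t]=t\), and
put
\[
 \cZ=\D\otimes U(\fl).
\]
In type \(K^{(2)}(N)\), where \(\fl\) has a part of degree \(1/2\), put
instead
\[
 \cZ=\bigl(\D\otimes U(\fl)^0\bigr)\oplus
 \bigl(t^{1/2}\D\otimes U(\fl)^{1/2}\bigr).
\]
A \(\cZ\)-module \(Q\) is an \(\fh\)-module through \(L_0\mapsto-D\) and
\(\ft\subset\fl\). We call \(Q\) \emph{effective} if the action does not
factor through the augmentation \(\cZ\to\D\). In
Definition~\ref{def:H} we attach a \(\fg\)-module \(H(Q)\) to each
effective simple \(Q\).

\begin{theorem}
\label{thm:main}
Let \(\fg\) be of any of the above types.
\begin{enumerate}
\item The map \(Q\mapsto H(Q)\) is a bijection from the isomorphism
classes of effective simple \(\cZ\)-modules of finite Cartan rank to
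those of nontrivial simple \(\fg\)-modules of finite Cartan rank.
\item Each of the following properties holds for \(H(Q)\) if and only if
it holds for \(Q\): finite generation over \(U(\fh)\), torsion-freeness
over \(U(\fh)\), finite generation over \(\C[L_0]\), and finite rank
over \(\C[L_0]\).
\item The kernel of a perfect central extension \(\widehat\fg\to\fg\)
annihilates every simple \(\widehat\fg\)-module of finite Cartan rank.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:L0}
Suppose that \(\fg\) is not of type \(K^{(2)}(N)\). The simple
\(\fg\)-modules that are torsion-free of finite rank over \(\C[L_0]\)
are exactly
\[
 \Pi^\delta H(P\otimes V),\qquad\delta\in\Z_2,
\]
where \(P\) is an even simple \(\D\)-module without \(D\)-eigenvectors
and \(V\) is an even, nontrivial, finite-dimensional simple
\(\fl\)-module. Such a module determines \(\delta\) and the classes of
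\(P\) and \(V\). It is finite free over \(\C[L_0]\) if and only if \(P\)
is finite free over \(\C[D]\).
\end{corollary}

\begin{theorem}
\label{thm:free}
The algebra \(\fg\) has a simple finite Cartan-free module if and only
if its type is one of
\begin{gather*}
 K^\epsilon(N)\ \ (N=0,1,3,4,5,6),\qquad K^{(2)}(2),\qquad K^{(2)}(4),\\
 W(2),\qquad W(3),\qquad S(N;\gamma)\ \ (N\ge2),\qquad CK(6).
\end{gather*}
\end{theorem}

The theorem of \cite{CLZ} is recovered from Corollary~\ref{cor:L0} by
taking \(\fg=K^\epsilon(1)\) and \(P\) finite free; see
Section~\ref{subsec:examples}.

As in \cite{CLZ}, we start from the weighting functor \cite{Nilsson} and
from the differentiators and covers of Billig--Futorny \cite{BF}. We
weight at a transcendental point, and only for the Witt subalgebra.
Simplicity of \(R\) then gives differentiators for all of \(\fg\) and
removes the central charges. The cover carries commuting actions of a
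Weyl algebra and of the annihilation algebra of \(R\), which replace
algebra factorizations such as the one in \cite{XueLu}. Finally, a
nilpotency argument reduces the annihilation algebra to \(\fl\),
although \(\ft\) need not have eigenvectors.

\section{Modules from the Weyl algebra}

The annihilation algebra \(\fa\) of \(R\) is spanned by symbols
\(a_{(j)}\), \(j\ge0\), linear in \(a\in R\). In terms of
\(a[\lambda]=\sum_j\frac{\lambda^j}{j!}a_{(j)}\), its relations are
\begin{equation}
 (\partial a)[\lambda]=-\lambda a[\lambda],\qquad
 \bigl[a[\lambda],b[\mu]\bigr]=(a*_\lambda b)[\lambda+\mu].
 \label{eq:a}
\end{equation}
We recall its standard description \cite{FK,BKLR,BKL,BKL2,BC} by
polynomial vector fields in \(z,\xi_1,\ldots,\xi_N\). For
\(R=W_N,K_N,CK_6\) it is \(W(1|N)\), \(K(1|N)\), \(E(1|6)\),
respectively. For \(S_N\) it is the derived algebra of the
divergence-free fields, which does not contain
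\(\xi_1\cdots\xi_N\partial_z\). For \(K_4'\) it is a one-dimensional
central extension of \(K(1|4)\). Put
\[
 d=L_{(0)}=-\partial_z,\qquad
 \Delta=L_{(1)}=-z\partial_z-\tau\sum_i\xi_i\partial_{\xi_i},
\]
where \(\tau=1/N\) for \(S_N\) and \(\tau=1/2\) otherwise. Then
\([d,a[\lambda]]=-\lambda a[\lambda]\). The currents satisfy
\(J_{(0)}L=0\), so \(\ft\) commutes with every \(L_m\) in \(\fg\). The
elements \(J_{(0)}\) form the copy of \(\fs\) in \(\fa\) that acts
linearly on the \(\xi_i\).

Assigning \(1\) to \(z\) and \(1/2\) to each \(\xi_i\) gives a second
grading \(\fa=\bigoplus_{j\ge-1}\fa_j\), \(j\in\frac12\Z\). The space
\(\fa_j\) is finite dimensional of parity \(2j\), and
\begin{equation}
 \fa_{-1}=\C d,\qquad [d,\fa_{j+1}]=\fa_j,\qquad \fa_0=\fl\ltimes\fn.
 \label{eq:grading}
\end{equation}
Here the summand \(\C\) or \(\C^2\) of \(\fl\) is spanned by \(\Delta\)
and the center of \(\fa\). The fields \(x_{ij}=\xi_i\xi_j\partial_z\)
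span \(\Lambda^2\C^N\subset\fl\) for \(W_2\) and \(W_3\). They span the
abelian ideal \(\fn\) for \(W_N\), \(N\ge4\), and \(S_N\), \(N\ge3\). In
the other cases \(\fn=0\). The word \emph{degree} is reserved for the
grading by \(\C/\Z\), which is shown by superscripts.

\begin{lemma}
\label{lem:ideal}
An ideal of \(\fg\) containing some \(L_m\) equals \(\fg\). In
particular, \(\fg\) is perfect.
\end{lemma}

\begin{proof}
The ideal contains every \(L_m\), since the Witt algebra is simple. We
have \([b_m,a_{n-m}]=\sum_j\frac{m^j}{j!}(b_{(j)}a)_n\). Varying \(m\)
shows that the homogeneous \(a\) with all \(a_n\) in the ideal span an
ideal of \(R\). It contains \(L\), so it is \(R\).
\end{proof}

A \emph{translate} of an ideal or module over \(U(\fh)\) is its twist by
an automorphism \(h\mapsto h+\mu(h)\), \(\mu\in\fh^*\). Distinct
translates of a prime are incomparable. We call a \(U(\fh)\)-module
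\emph{pure} if it embeds in a finite direct sum of fields
\(\Frac(U(\fh)/\fq_iU(\fh))\), where the \(\fq_i\) are translates of one
prime of \(U(\ft)\). Pure modules have finite Cartan rank and are
torsion-free over \(\C[L_0]\). Write \(M[\fp]=\{v\in M:\fp v=0\}\), and
let \(\Ass M\) be the set of associated primes of \(M\) in \(U(\fh)\).

\begin{lemma}
\label{lem:rank}
Let \(U(\fh)\to\mathcal B\) be a homomorphism of associative
superalgebras such that \(\ad\fh\) is diagonalizable on \(\mathcal B\),
and let \(M\) be a simple \(\mathcal B\)-module.
\begin{enumerate}
\item The primes in \(\Ass M\) are translates of one another,
\(M=\bigoplus_{\fp\in\Ass M}M[\fp]\), and \(M[\fp]\) is torsion-free
over \(U(\fh)/\fp\). The uniform dimension of \(M\) is the sum of the
lengths of the localizations \(M_\fp\), \(\fp\in\Ass M\).
\item Suppose that \(M\) has finite Cartan rank. Let \(\mu\in\fh^*\) be
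such that, for infinitely many \(m\in\Z\), some element of
\(\mathcal B\) of weight \(m\mu\) acts nontrivially. Then every
\(\fp\in\Ass M\) is invariant under translation by \(\C\mu\). If
\(\mu\ne0\) and \(\mu(\ft)=0\), then \(M\) is pure.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \(\fp\in\Ass M\) with \(\dim U(\fh)/\fp\) least. The sum of the
spaces \(M[\fp']\) over all translates \(\fp'\) of \(\fp\) is a nonzero
submodule, so it is \(M\). A nonzero vector of \(M[\fp']\) has
annihilator exactly \(\fp'\), since otherwise some associated prime
would strictly contain \(\fp'\). As the translates are incomparable, the
sum is direct and the length of \(M_{\fp'}\) is the rank of \(M[\fp']\).
This proves (i).

In (ii), the set \(\Ass M\) is finite. Hence two different translations
by multiples of \(\mu\) agree on some associated prime. The translations
fixing that prime form a Zariski closed subgroup of \(\fh^*\), which
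therefore contains \(\C\mu\). This subgroup is the same for all
translates. If \(\mu\ne0\) and \(\mu(\ft)=0\), an invariant prime is
generated by its intersection with \(U(\ft)\), and purity follows
from (i).
\end{proof}

Using the elements \(t^m\), we see that a simple \(\cZ\)-module of
finite Cartan rank is pure.

Let \(\Gamma\subset\C\) be the group generated by \(1\) and the degrees
of the \(\xi_i\). Put \(\tD=\bigoplus_{\beta\in\Gamma}t^\beta\C[D]\),
where \([D,t^\beta]=\beta t^\beta\) and \(t^\beta\) has degree
\(-\beta\). Modules over algebras containing \(\tD\), and their
submodules, are understood to be graded by \(\Z_2\times\Gamma/\Z\). The
algebra \(\cZ\) is the degree-zero part of \(\tD\otimes U(\fl)\). Since
the \(t^\beta\) are units, \(X\mapsto X^0\) is an equivalence from
\(\tD\otimes U(\fl)\)-modules to \(\cZ\)-modules. We denote its inverse
by \(Q\mapsto\widetilde Q\), and let \(\fn\) act by zero on
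\(\widetilde Q\).

A \(\tD\otimes U(\fa)\)-module \(E\) is \emph{admissible} if each
\(e\in E\) is killed by \(\fa_j\) for all large \(j\). Since \(R\) is
finite, this says that \(a[\lambda]e\) is polynomial in \(\lambda\) for
every \(a\). By \eqref{eq:a}, the operators \(t^ma[m]\) satisfy
\eqref{eq:g}. They have degree zero and commute with \(T=D+d\). Hence
\[
 \overline E=E^0/TE^0,\qquad a_m\longmapsto t^ma[m],
\]
is a \(\fg\)-module, and \(L_0\) acts on it as \(-D\). For
\(e\in E^\alpha\) and \(n\in\alpha\), let \(\langle e\rangle_n\) be the
class of \(t^ne\) in \(\overline E\). As \(t^nT=(T-n)t^n\), we have
\begin{equation}
 \langle t^\beta e\rangle_n=\langle e\rangle_{n+\beta},\qquad
 \langle Te\rangle_n=-n\langle e\rangle_n,\qquad
 \langle a[m]e\rangle_n=a_m\langle e\rangle_{n-m}.
 \label{eq:modes}
\end{equation}
For \(e\in E^0\) and homogeneous \(a\in R\), put
\(e_a=\sum_j\frac{(-T)^j}{j!}a_{(j)}e\). The middle identity gives
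\begin{equation}
 \langle e_a\rangle_n=a_n\langle e\rangle_0.
 \label{eq:ea}
\end{equation}

\begin{lemma}
\label{lem:proper}
If \(E\) is simple and admissible, then \(\fg\) annihilates every proper
submodule of \(\overline E\).
\end{lemma}

\begin{proof}
Let \(M'\subsetneq\overline E\) be a submodule. By \eqref{eq:modes}, the
homogeneous \(e\) with \(\langle e\rangle_n\in M'\) for all \(n\) span a
proper subspace stable under \(t^\beta\), \(T\) and \(a[m]\). By
interpolation it is stable under every \(a_{(j)}\), and hence under
\(D\). So it is zero. If \(\langle e\rangle_0\in M'\), then \(e_a\) lies
in this subspace by \eqref{eq:ea}. Thus \(e_a=0\) and
\(a_n\langle e\rangle_0=0\).
\end{proof}

Let \(E\) be simple and admissible with \(\fa E\ne0\). It has no nonzero
\(\fa\)-invariants, so every \(e\ne0\) has a \emph{level}
\(\ell(e)=\max\{j:\fa_je\ne0\}\). If \(k\) is the least level, we call
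\[
 X=\{e\in E:\fa_{>k}e=0\}
\]
the \emph{base} of \(E\). It is a \(\tD\otimes U(\fa_{\ge0})\)-module.
The next argument is a version of one due to Cheng--Kac \cite{CK}.

\begin{lemma}
\label{lem:level}
For \(e\ne0\), the vectors \(de\) and \(Te\) are nonzero of level
\(\ell(e)+1\). The natural maps \(\C[d]\otimes X\to E\) and
\(X^0\to\overline E\) are injective.
\end{lemma}

\begin{proof}
For \(j>\ell(e)\), we have \(\fa_jDe=0\) and
\(\fa_jde=[\fa_j,d]e=\fa_{j-1}e\) by \eqref{eq:grading}. This proves the
first assertion. The second follows because all nonzero vectors of
\(X\) have the least level.
\end{proof}

For a \(\tD\otimes U(\fa_0)\)-module \(X\), let \(\fa_{>0}\) act by zero
and put \(\Ind X=U(\fa)\otimes_{U(\fa_{\ge0})}X\). This admissible
module has a further grading by \emph{depth}: the subspace \(X\) has
depth zero and \(\fa_j\) lowers depth by \(j\). Since \(\fa_{-1/2}\) is
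odd and commutes with \(d\), the PBW theorem gives an isomorphism of
\(U(\fh)[d]\)-modules
\begin{equation}
 (\Ind X)^0\simeq\C[d]\otimes
 (\text{a finite direct sum of translates of }X^0).
 \label{eq:PBW}
\end{equation}

If \(X\) is simple, let \(E(X)\) be the quotient of \(\Ind X\) by its
largest depth-graded submodule meeting \(X\) trivially. An
\(\fa_{>0}\)-invariant of positive depth generates such a submodule, so
\begin{equation}
 E(X)^{\fa_{>0}}=X.
 \label{eq:singular}
\end{equation}
Every nonzero submodule of \(E(X)\) contains a nonzero
\(\fa_{>0}\)-invariant, since depth is bounded below. Thus \(E(X)\) is
simple. If \(\fa_0X=0\), then \(E(X)=X\) with zero action of \(\fa\).
Otherwise \(X\) has no nonzero \(\fa_0\)-invariants and is the base of
\(E(X)\).

\begin{definition}
\label{def:H}
For an effective simple \(\cZ\)-module \(Q\), let \(H(Q)\) be the
quotient of \(\overline{E(\widetilde Q)}\) by its \(\fg\)-invariants.
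\end{definition}

\begin{proposition}
\label{prop:H}
Let \(Q\) be an effective simple \(\cZ\)-module of finite Cartan rank.
Then \(H(Q)\) is the unique simple quotient of
\(\overline{E(\widetilde Q)}\). It is nontrivial, has finite Cartan
rank, and satisfies Theorem~\ref{thm:main}\textup{(ii)}.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:level} embeds \(Q\) in \(\overline{E(\widetilde Q)}\).
Since \(Q\) is pure, \(L_0\) is injective on it. Thus \(Q\) embeds in
\(H(Q)\) as a \(U(\fh)\)-module, and \(H(Q)\) is nontrivial. The first
assertion now follows from Lemma~\ref{lem:proper}.

As \(d\equiv-D\) modulo \(T\), formula \eqref{eq:PBW} shows that
\(H(Q)\) is a \(U(\fh)\)-quotient of a finite sum of translates of
\(Q\). Its associated primes are translates of those of \(Q\), so
Lemma~\ref{lem:rank}(i) gives finite Cartan rank and the statement on
torsion-freeness. The other three properties pass to submodules,
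quotients, translates and finite sums.
\end{proof}

\section{Weighting and covers}

\subsection{Weighting and annihilators}
\label{subsec:weighting}

Let \(\widehat\fg\to\fg\) be a perfect central extension, possibly the
identity. The bracket gives a surjective map of \(\fg\)-modules
\(\fg\otimes\fg\to\widehat\fg\), so \(\fh\) acts diagonalizably on
\(\widehat\fg\). The kernel has weight zero. Hence the preimage of
\(\fh\) has weight zero and is abelian.

Let \(M\) be a nontrivial simple \(\widehat\fg\)-module of finite Cartan
rank. It has countable dimension, so even central elements act by
scalars by Dixmier's lemma. Odd central elements have square zero, and
act by zero by simplicity. An even section \(\fg\to\widehat\fg\)
preserving weights gives operators \(a_m\) on \(M\) with
\[
 [a_m,b_n]=(a*_mb)_{m+n}+\delta_{m+n,0}\,\omega_{a,b}(m),
 \qquad\omega_{a,b}(m)\in\C.
\]
We put \(\omega_{a,b}=0\) if the degrees of \(a\) and \(b\) are not
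opposite. The Virasoro algebra is the universal central extension of the
Witt algebra. After adding a scalar to \(L_0\), we may therefore assume
that \(\omega_{L,L}(m)=cm^3\).

Put \(a(x)=\sum_ma_mx^{-m}\). For series \(f,g\) of operators on \(M\),
write \(f\perp g\) if \((x-y)^\nu f(x)g(y)=0\) for some \(\nu\). Thus
\(a\perp b\) means that, for some \(\nu\), all the differentiators
\[
 \sum_{i=0}^\nu(-1)^i\binom\nu i a_{m-i}b_{n+i}
\]
vanish on \(M\). We use two known results. A simple Virasoro weight
module with bounded multiplicities has central charge zero and is a
subquotient of a module of tensor densities \cite{Mathieu,MP}. A Witt
weight module with bounded multiplicities and finite length satisfies
\(L\perp L\) \cite[Section~3]{BF}.

\begin{lemma}
\label{lem:LL}
No \(L_m\) acts on \(M\) as a scalar, \(M\) is pure, and \(L\perp L\).
\end{lemma}

\begin{proof}
The elements of \(\fg\) whose lifts act as scalars form an ideal. It is
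proper, since \(\widehat\fg\) is perfect and acts nontrivially.
Lemmas~\ref{lem:ideal} and~\ref{lem:rank}(ii) give the first two
assertions.

Each of the finitely many summands \(M[\fq U(\fh)]\) is stable under the
\(L_m\). Put \(\Bbbk=\Frac(U(\ft)/\fq)\). The summand embeds in its
localization \(\Bbbk(X)^r\), on which \(L_0=X\) and
\[
 L_mf(X)=A_m(X)f(X+m),\qquad A_m(X)\in\operatorname{Mat}_r(\Bbbk(X)).
\]
Choose a countable subfield \(\Bbbk_0\subset\Bbbk\) that contains \(c\)
and over which all \(A_m\) are defined. Embed the abstract field
\(\Bbbk_0(X)\) in \(\C\), and let \(\lambda\) be the image of \(X\).
On \(\mathcal W=\bigoplus_{n\in\Z}\C^r\otimes e_n\), define
\[
 L_m(v\otimes e_n)=A_m(\lambda+n-m)v\otimes e_{n-m}.
\]
Since \(\lambda\) is transcendental over the image of \(\Bbbk_0\), a
homogeneous relation among the \(L_m\) with coefficients in \(\Bbbk_0\)
holds on \(\Bbbk(X)^r\) if and only if its image holds on
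\(\mathcal W\). So \(\mathcal W\) is a Virasoro module with
\(r\)-dimensional weight spaces, and a simple subquotient shows that
\(c=0\). As \(\lambda\notin\Z\), every simple subquotient has the weight
\(\lambda\). Hence so does every nonzero subquotient, and \(\mathcal W\)
has length at most \(r\). Thus \(L\perp L\) holds on \(\mathcal W\), and
therefore on the summand.
\end{proof}

\begin{proposition}
\label{prop:local}
The kernel of \(\widehat\fg\to\fg\) annihilates \(M\). For the resulting
action of \(\fg\), we have \(a\perp b\) for all homogeneous
\(a,b\in R\).
\end{proposition}

\begin{proof}
Suppose that \(f(x)=a(x)+\kappa\) satisfies \((x-y)^\nu f(x)L(y)=0\),
where \(a\) is homogeneous and \(\kappa\in\C\). A nonzero constant is
not \(\perp L\). So \(\kappa=\kappa(a)\) is determined by \(a\), and it
vanishes unless \(a\) is even of degree zero. For homogeneous \(b\),
taking the supercommutator with \(b(u)\) gives
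\begin{equation}
 (x-y)^\nu\bigl([b(u),a(x)]L(y)\pm f(x)[b(u),L(y)]\bigr)=0.
 \label{eq:commute}
\end{equation}
Here
\[
 [b(u),a(x)]=\sum_m(x/u)^m(b*_ma)(x)+w_{b,a}(u,x),
\]
where \(w_{b,a}(u,x)=\sum_m\omega_{b,a}(m)(x/u)^m\). The first sum is
killed by \((u-x)^k\) for large \(k\), because \(b*_ma\) is polynomial
in \(m\).

We claim that \(w_{b,a}\) is also killed by \((u-x)^k\). Put
\(p=(x-y)^\nu(u-x)^k(u-y)^k\). Multiply \eqref{eq:commute} by
\((u-x)^k(u-y)^k\) and separate the terms by total exponent. For every
\(n\in\Z\), this gives
\[
 p\cdot\bigl(w_{b,a}(u,x)y^{-n}L_n\pm w_{b,L}(u,y)x^{-n}f_n\bigr)=0,
\]
where \(f_n\) is the coefficient of \(x^{-n}\) in \(f\). Take the
coefficient of \(y^{-n}\). Since \(L_n\ne0\), the series
\(p(u,x,0)w_{b,a}(u,x)\) involves only powers \(x^j\) with
\(-n\le j\le\nu+k-n\). This holds for all \(n\), so the series is zero.
As \(p(u,x,0)=x^\nu u^k(u-x)^k\), the claim follows. In particular,
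\(\omega_{b,a}\) is polynomial.

By Lemma~\ref{lem:LL}, the claim applies to \(w_{b,L}\) as well. Hence
\((u-y)^k\) kills the second term of \eqref{eq:commute}, and therefore
the first. The first is also killed by \((u-x)^k\), and so by
\((x-y)^{2k}\). Taking the coefficient of \(u^{-m}\), we obtain
\begin{equation}
 \bigl((b*_ma)+\omega_{b,a}(m)\bigr)\perp L\qquad\text{for all }m.
 \label{eq:propagate}
\end{equation}
Applying \(x\,\partial/\partial x\) to \(f\) gives
\(\partial a\perp L\). By interpolation in \(m\), the elements \(a\) for
which \(\kappa(a)\) exists span an ideal of \(R\). It contains \(L\), so
it is \(R\).

Thus \(\kappa\) is an even linear form on \(R\) with
\(\kappa(\partial R)=0\), and \(\kappa(b*_ma)=\omega_{b,a}(m)\) by
\eqref{eq:propagate}. It follows that the operators
\(a_m+\delta_{m,0}\kappa(a)\) satisfy \eqref{eq:g}. The corresponding
action of \(\widehat\fg\) differs from the given one by scalars. The two
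actions agree on commutators, so they coincide. This proves the first
assertion, and shows that \(a\perp L\) for the action of \(\fg\).

Finally, fix \(a\) and suppose that \((x-y)^\nu a(x)a'(y)=0\). Take the
supercommutator with \(b(u)\) and multiply by \((u-x)^k\). As above, we
get \(a\perp b*_ma'\), and also \(a\perp\partial a'\). The elements
\(a'\) with \(a\perp a'\) therefore span an ideal containing \(L\).
\end{proof}

\subsection{Covers}

Let \(M\) be a nontrivial simple \(\fg\)-module of finite Cartan rank.
We adapt the cover of \cite{BF} to \(R\). For a coset
\(\alpha\in\Gamma/\Z\), let \(\mathcal F^\alpha\) be the space of maps
\(\phi:\alpha\to M\). On \(\mathcal F=\bigoplus_\alpha\mathcal F^\alpha\),
define
\begin{gather*}
 (t^\beta\phi)(n)=\phi(n+\beta),\qquad (T\phi)(n)=-n\phi(n),\\
 (a[m]\phi)(n)=a_m\phi(n-m),
\end{gather*}
where \(m\) runs over the indices allowed for \(a\). The operators
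\(a[m]\) satisfy \eqref{eq:a} at these indices and commute with the
\(t^\beta\). Moreover, \([T,t^\beta]=\beta t^\beta\) and
\([T,a[m]]=-ma[m]\). Put \(\phi_{a,v}(n)=a_nv\) for \(v\in M\). The
\emph{cover} \(\widehat M\) is the span of all \(t^\beta\phi_{a,v}\).

\begin{proposition}
\label{prop:cover}
Up to isomorphism, there is exactly one simple admissible module \(E\)
such that \(M\) is a quotient of \(\overline E\), namely
\(E=\widehat M\).
\end{proposition}

\begin{proof}
The identities
\[
 T\phi_{a,v}=\phi_{\partial a,v},\qquad
 b[m]\phi_{a,v}=\phi_{b*_ma,v}+(-1)^{|a||b|}t^{-m}\phi_{a,b_mv}
\]
show that \(\widehat M\) is stable under the above operators. The value
of \(b[m]\phi_{a,v}\) at \(n\) is \(b_ma_{n-m}v\). By
Proposition~\ref{prop:local}, a finite difference of
\(m\mapsto b[m]\phi_{a,v}\) vanishes. Hence \(b[m]\phi\) is polynomial
in \(m\) for every \(\phi\in\widehat M\), and its coefficients define
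\(b_{(j)}\phi\). The relations \eqref{eq:a} hold on a Zariski dense set,
so \(\fa\) acts on \(\widehat M\). The operator \(D=T-d\) commutes with
\(\fa\) and satisfies \([D,t^\beta]=\beta t^\beta\). Thus \(\widehat M\)
is a nonzero admissible module.

Let \(E\subset\widehat M\) be a nonzero submodule. Evaluation at \(0\)
induces a \(\fg\)-homomorphism \(\overline E\to M\) sending
\(\langle\phi\rangle_n\) to \(\phi(n)\). It is nonzero, hence
surjective. Given \(v\in M\), choose \(e\in E^0\) with \(e(0)=v\). Then
\(\phi_{a,v}=e_a\in E\) by \eqref{eq:ea}. So \(E=\widehat M\), which
proves existence.

Now let \(E\) be any simple admissible module with a surjection
\(\pi:\overline E\to M\). Define \(\iota:E\to\mathcal F\) by
\(\iota(e)(n)=\pi\langle e\rangle_n\). By \eqref{eq:modes}, this nonzero
map commutes with \(t^\beta\), \(T\) and \(a[m]\). Hence \(\ker\iota\)
and \(\iota^{-1}(\widehat M)\) are submodules. By \eqref{eq:ea}, the
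image contains \(\widehat M\). Simplicity of \(E\) makes \(\iota\) an
isomorphism onto \(\widehat M\).
\end{proof}

\section{Proof of the main theorem}

Call a finite-dimensional even \(\fa_0\)-submodule of \(\fa_{\ge0}\)
\emph{balanced} if it is generated by \(\fs\)-submodules on which the
center of \(\fs\) acts by zero and \(\ad\Delta\) acts by nonzero
scalars.

\begin{lemma}
\label{lem:balanced}
The module \(\fa_k\) is balanced for every integer \(k\ge1\). For
\(R=S_N\), the module \(\fn\) is balanced as well.
\end{lemma}

\begin{proof}
If \(R\ne S_N\), then \(\ad\Delta=-k\) on \(\fa_k\). This settles the
contact and Cheng--Kac types, since there \(\fs\) has zero center unless
\(R=K_2\). For \(K_2\), the space \(\fa_k\) is spanned by the
\(\fs\)-invariant contact Hamiltonians \(z^{k+1}\) and
\(z^k\xi_1\xi_2\).

For \(W_N\), a basis of \(\fa_k\) consists of
\[
 z^{k+1-j}\xi_I\partial_z\quad(|I|=2j),\qquad
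 z^{k-j}\xi_I\partial_{\xi_i}\quad(|I|=2j+1).
\]
The fields with \(j=0\) span an \(\fs\)-submodule killed by the center
of \(\fs\). They generate \(\fa_k\), since
\begin{align*}
 [x_{pq},z^r\xi_I\partial_z]&=rz^{r-1}\xi_p\xi_q\xi_I\partial_z,\\
 [x_{pq},z^r\xi_I\partial_{\xi_i}]
 &\in rz^{r-1}\xi_p\xi_q\xi_I\partial_{\xi_i}+\C[z,\xi]\partial_z.
\end{align*}

For \(S_N\), the algebra \(\fs\) is simple and commutes with \(\Delta\),
and \(-\ad\Delta\) acts on the above fields by \(k-j+2j/N\). This
vanishes only if \(j=k+1\) and \(2j=N\), that is, only on
\(\xi_1\cdots\xi_N\partial_z\notin\fa\). Finally, \(\fn=0\) if \(N=2\),
and \(\ad\Delta=1-2/N\ne0\) on \(\fn\) if \(N\ge3\).
\end{proof}

\begin{lemma}
\label{lem:nilpotent}
Let \(X\) be a \(\tD\otimes U(\fa_{\ge0})\)-module with \(X^0\) pure.
If a balanced module \(Y\) acts on \(X\) by commuting operators, then
\(Y^rX=0\) for some \(r\).
\end{lemma}

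\begin{proof}
We first show that \(u\in U(\fa_{\ge0})\) acts nilpotently if
\([\ft,u]=0\) and \([\Delta,u]=cu\) with \(c\ne0\). By purity, \(X\)
embeds in a finite sum of localizations \(X_\fq\) at primes of
\(U(\ft)\). Each is a vector space over \(\Bbbk=\Frac(U(\ft)/\fq)\), and
\(X^0_\fq\) is torsion-free of finite rank over \(\Bbbk[D]\). The
operator \(\Delta\) on \(\Bbbk(D)\otimes_{\Bbbk[D]}X^0_\fq\) commutes
with the semilinear bijection \(t\). The coefficients of its
characteristic polynomial are therefore invariant under
\(D\mapsto D+1\), and lie in \(\Bbbk\). This polynomial in \(\Delta\)
kills \(X_\fq=\sum_\beta t^\beta X^0_\fq\). Over the algebraic closure
of \(\Bbbk\), the operator \(u\) shifts the finitely many generalized
eigenvalues of \(\Delta\) by \(c\). Hence \(u\) is nilpotent.

The annihilator of \(X\) in the symmetric algebra of \(Y\) is stable
under \(\ad\fa_0\). So is every prime \(\mathfrak r\) minimal over it
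\cite[3.3.3]{Dixmier}. It suffices to show that
\(Y\subset\mathfrak r\). Otherwise \(\mathfrak r\) fails to contain one
of the generating \(\fs\)-submodules \(Y'\). Choose an \(\fs\)-stable
complement to \(Y'\cap\mathfrak r\) in \(Y'\), and let \(u\) be the
product of a basis of \(\ft\)-weight vectors of this complement. Since
\(\fs\) acts on the complement with trace zero, \(u\) has
\(\ft\)-weight zero. Its \(\ad\Delta\)-eigenvalue is nonzero. Thus \(u\)
acts nilpotently and lies in \(\mathfrak r\), while none of its factors
does. This is a contradiction.
\end{proof}

\subsection{Simple admissible modules}

\begin{lemma}
\label{lem:n}
If \(X\) is a simple \(\tD\otimes U(\fa_0)\)-module with \(X^0\) pure,
then \(\fn X=0\).
\end{lemma}

\begin{proof}
The \(\fn\)-invariants form a submodule, so it suffices to show that
\(\fn\) acts nilpotently. For \(S_N\), this follows from
Lemmas~\ref{lem:balanced} and~\ref{lem:nilpotent}.

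Let \(R=W_N\) with \(N\ge4\), so that \(X=X^0\), and suppose that
\(\fn\) is not nilpotent on \(X\). Let \(I\) be the annihilator of \(X\)
in the symmetric algebra of \(\fn\). Its zero set is a closed
\(\operatorname{GL}_N\)-stable set of alternating matrices containing a
nonzero matrix. It therefore contains all alternating matrices of rank
two. In particular, no \(x_{ij}\) is nilpotent. The weights of the
\(x_{ij}\) span \(\ft^*\), so Lemma~\ref{lem:rank} shows that \(X\) is
torsion-free of finite rank over \(U(\fh)\).

Put \(F=\Frac U(\fh)\). The \(x_{ij}\) act semilinearly on the
finite-dimensional space \(F\otimes_{U(\fh)}X\), so they are not locally
nilpotent either. Since \(\ad x_{ij}\) is nilpotent, the vectors killed
by a power of \(x_{ij}\) form a submodule of \(X\), which must be zero.
Thus the \(x_{ij}\) are bijective on \(F\otimes_{U(\fh)}X\). The
operator \(x_{12}x_{34}(x_{13}x_{24})^{-1}\) is \(F\)-linear and
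commutes with \(t\) and all \(x_{ij}\). The coefficients of its
characteristic polynomial are invariant under a Zariski dense group of
translations, so they are constant. Hence \(I\) contains a nonzero
polynomial in \(x_{12}x_{34}\) and \(x_{13}x_{24}\). This is impossible,
because these functions are algebraically independent on the
alternating matrices of rank two.
\end{proof}

\begin{proposition}
\label{prop:admissible}
Let \(M\) be a nontrivial simple \(\fg\)-module of finite Cartan rank.
Then \(\widehat M\simeq E(\widetilde Q)\) for an effective simple
\(\cZ\)-module \(Q\) of finite Cartan rank.
\end{proposition}

\begin{proof}
Put \(E=\widehat M\). Since \(M\) is nontrivial, \(\fa E\ne0\). Let
\(X\) be the base of \(E\), and \(k\) its level. By
Lemmas~\ref{lem:proper} and~\ref{lem:level}, the kernel of
\(X^0\to\overline E\to M\) is killed by \(D\). If it contained
\(e\ne0\), then \(D(te)=te\), so \(te\) would map to a nonzero
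\(L_0\)-eigenvector of \(M\). But \(M\) is pure by Lemma~\ref{lem:LL}.
Hence \(X^0\) embeds in \(M\) and is pure.

Suppose that \(k>0\). Then \([\fa_k,\fa_k]X=0\). If \(k\notin\Z\), the
odd space \(\fa_k\) acts through its exterior algebra, hence
nilpotently. If \(k\in\Z\), it acts nilpotently by
Lemmas~\ref{lem:balanced} and~\ref{lem:nilpotent}. In both cases \(X\)
contains a nonzero vector of level less than \(k\), a contradiction.
Thus \(\fa_{>0}X=0\), and \(E=(\Ind X)/K\) for a maximal submodule
\(K\).

The depth grading is not inner in type \(S\), so we argue as follows.
For \(s\in\C^\times\), let \(\theta_s\) act by \(s^{2j}\) on \(\fa_j\)
and by \(s^{-2j}\) on the part of \(\Ind X\) of depth \(j\). Then
\(E_s=(\Ind X)/\theta_s(K)\) is a twist of \(E\). It contains
\(\C[d]\otimes X\), by Lemma~\ref{lem:level}. Fix \(\fp\in\Ass X^0\).
For an admissible module \(E'\), let \(\rho(E')\) be the length of the
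localization of \((E')^0\) at the prime \(\fp[d]\) of \(U(\fh)[d]\).
Then \(\rho(E_s)\ge1\), while \(\rho(\Ind X)\) is finite by
\eqref{eq:PBW}. The quotient of \(\Ind X\) by a finite intersection of
the \(\theta_s(K)\) is a direct sum of modules \(E_s\), with at most
\(\rho(\Ind X)\) summands. So \(K'=\bigcap_s\theta_s(K)\) is a finite
intersection, and \((\Ind X)/K'\) is a finite direct sum of modules
\(E_s\).

The submodule \(K'\) is stable under all \(\theta_s\), hence
depth-graded. Choose a maximal proper depth-graded submodule containing
\(K'\). The quotient is \(E(X')\), where \(X'\) is its depth-zero part,
which is simple. As \(E(X')\) is simple, it is isomorphic to some
\(E_s\). Being depth-graded, it is isomorphic to its twists, so
\(E\simeq E(X')\). Now \(\fa E\ne0\) gives \(\fa_0X'\ne0\), and
comparison of the bases gives \(X\simeq X'\). By Lemma~\ref{lem:n}, we
may take \(Q=X^0\).
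\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:H} shows that the map in (i) is well defined, and
proves (ii). Let \(M\) be a nontrivial simple \(\fg\)-module of finite
Cartan rank. By Propositions~\ref{prop:cover}
and~\ref{prop:admissible}, it is a quotient of some
\(\overline{E(\widetilde Q)}\), so \(M\simeq H(Q)\) by
Proposition~\ref{prop:H}. If \(H(Q)\simeq H(Q')\), then
\(E(\widetilde Q)\simeq E(\widetilde{Q'})\) by
Proposition~\ref{prop:cover}, and \eqref{eq:singular} gives
\(Q\simeq Q'\). Part (iii) follows from Proposition~\ref{prop:local}.
\end{proof}

\begin{remark}
In type \(K^\epsilon(4)\), put \(a=\partial(\xi_1\xi_2\xi_3\xi_4)\). The
centers of \(\fg\) and \(\fa\) are spanned by \(a_0\) and \(a_{(0)}\),
which act by the same scalar on \(H(Q)\) and \(Q\). This scalar is
arbitrary, and it vanishes exactly for the modules over the simple
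algebra \(K^\epsilon(4)\). The same exceptional central charge occurs
for cuspidal modules \cite[Theorem~A]{MMZ}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:L0}]
By Theorem~\ref{thm:main}, we must find the effective simple modules
\(Q\) over \(\D\otimes U(\fl)\) that are torsion-free of finite rank
over \(\C[D]\). Such a module is concentrated in one parity, which
accounts for \(\delta\). The \(\D\)-endomorphisms of \(Q\) extend to
linear operators on \(\C(D)\otimes_{\C[D]}Q\) commuting with \(t\). If
such operators are independent over \(\C\), they are independent over
\(\C(D)\), as one sees by conjugating a shortest relation by \(t\).
Hence \(U(\fl)\) has finite-dimensional image, and \(Q\) contains a
finite-dimensional simple \(\fl\)-module \(V\). Then \(Q=\D V\) is
\(V\)-isotypic. So \(Q\simeq P\otimes V\), where
\(P=\operatorname{Hom}_\fl(V,Q)\) is simple. Both factors are determined
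by \(Q\), and \(Q\) is effective exactly when \(V\) is nontrivial.

Conversely, a simple \(\D\)-module \(P\) without \(D\)-eigenvectors is
torsion-free over \(\C[D]\). Its rank is finite, because
\(\C(D)\otimes_{\C[D]}P\) is a quotient of the skew Laurent ring
\(\C(D)[t^{\pm1}]\) by a nonzero left ideal. The module \(P\otimes V\)
is simple by Burnside's theorem. The last assertion follows from
Theorem~\ref{thm:main}(ii).
\end{proof}

\subsection{Cartan-free modules}

\begin{lemma}
\label{lem:free}
Let \(Q\) be an effective simple \(\cZ\)-module finitely generated over
\(U(\fh)\). Suppose that \(\ft^*\) is spanned by the nonzero weights of
degree-zero weight vectors \(y\in\fl\) with \(yQ=Q\). Then \(H(Q)\) is
finite Cartan-free.
\end{lemma}

\begin{proof}
Such a vector \(y\) lies in \(\fs+\sum\C x_{ij}\). It is thus of the
form \(a_{(0)}\) with \(a\in R^0\), and acts on \(M=H(Q)\) as \(a_0\).
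Since \(\fa\) has finitely many \(\ft\)-weights, \(\ad y\) is locally
nilpotent on \(U(\fa)\). So for \(u\in U(\fa)\) we have
\(uy^n\in yU(\fa)\) for large \(n\). It follows that \(y\) is surjective
on \(\Ind\widetilde Q\), and hence on \(M\). The kernels of its powers
form an ascending chain in the Noetherian \(U(\fh)\)-module \(M\), so
\(y\) is bijective. Thus \(M\) is isomorphic to its translate by the
weight of \(y\).

By Lemma~\ref{lem:rank}(ii) and purity, \(M\) is torsion-free. The
points of \(\fh^*\) at which it is not locally free therefore form a
closed set of codimension at least two. This set is invariant under
translation by the hyperplane \(\ft^*\), so it is empty. Hence \(M\) is
projective, and it is free by the Quillen--Suslin theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The Weyl algebra in \(w_1,\ldots,w_r\) acts on
\(V_r=\C[h_1,\ldots,h_r]\), with \(\partial_{w_i}\) the shift
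\(h_i\mapsto h_i+1\) and \(w_i=h_i\partial_{w_i}^{-1}\). It contains
\(\mathfrak{sl}_{r+1}\) as projective vector fields,
\(\mathfrak{aff}_r=\mathfrak{gl}_r\ltimes\C^r\) as affine vector fields,
and \(\mathfrak{sp}_{2r}\) as symmetrized quadratic elements. In each
case \(V_r\) is Cartan-free of rank one (compare \cite{Nilsson}), and
the weight vectors \(\partial_{w_i}\) or \(\partial_{w_i}^2\) act
bijectively. Now
\begin{gather*}
 \mathfrak{so}_3\simeq\mathfrak{sl}_2,\quad
 \mathfrak{so}_4\simeq\mathfrak{sl}_2\oplus\mathfrak{sl}_2,\quad
 \mathfrak{so}_5\simeq\mathfrak{sp}_4,\quad
 \mathfrak{so}_6\simeq\mathfrak{sl}_4,\\
 \mathfrak{gl}_2\ltimes\Lambda^2\C^2\simeq
 \mathfrak{sl}_2\oplus\mathfrak{aff}_1,\qquad
 \mathfrak{gl}_3\ltimes\Lambda^2\C^3\simeq\mathfrak{aff}_3.
\end{gather*}
For a listed type, let \(V\) be the corresponding module \(V_r\) or
\(V_1\otimes V_1\), with two exceptions. If \(\ft=0\), take \(V=\C\).
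For \(K^{(2)}(4)\), where \(\fs^0\) is the diagonal
\(\mathfrak{sl}_2\), take \(V=V_1\) with the second factor acting by
zero. Make \(V\) an \(\fl\)-module by letting \(\Delta\) act by \(1\)
and the center of \(\fa\) by \(0\). With \(t^\beta f(D)=f(D-\beta)\),
the space \(\C[D]\otimes V\) is a \(\cZ\)-module finitely generated over
\(U(\fh)\). Any simple quotient of it satisfies the hypotheses of
Lemma~\ref{lem:free}.

For the remaining types, suppose that \(H(Q)\) is finite Cartan-free.
Then \(Q\) is finitely generated and torsion-free over \(U(\fh)\). For
\(K^\epsilon(2)\) and \(W(N)\), \(N\ge4\), a nonzero element of \(\ft\)
is central in \(\cZ\). It acts on \(Q\) by a scalar, a contradiction.

This leaves \(K^\epsilon(N)\) with \(N\ge7\) and \(K^{(2)}(N)\) with
\(N\ge6\). In these cases \(0<\dim\ft<N-3\). The
\(\mathfrak{so}_N\)-module \(V=\widetilde Q/D\widetilde Q\) is finitely
generated over \(U(\ft)\). Its support is \(\ft^*\) by Nakayama's lemma,
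so it is infinite dimensional. Filter \(V\) by the polynomial degree of
the coefficients of fixed generators. Each \(\ft\)-weight vector of
\(\mathfrak{so}_N\) raises this filtration by a bounded amount, so
\(\GK V\le\dim\ft\). On the other hand, the associated variety of
\(\operatorname{Ann}V\) is a nonzero closed invariant cone. It contains
the minimal nilpotent orbit, which has dimension \(2N-6\). Gabber's
inequality \cite[Theorem~9.11]{KL} gives
\[
 2\GK V\ge\GK\bigl(U(\mathfrak{so}_N)/\operatorname{Ann}V\bigr)\ge2N-6,
\]
again a contradiction.
\end{proof}

The modules just constructed show that \(\Lambda^2\C^N\) cannot be
omitted from \(\fl\) for \(W(2)\) and \(W(3)\). When \(\ft\ne0\),
Lemma~\ref{lem:free} is only a sufficient condition: we do not decide
freeness for every finitely generated torsion-free \(H(Q)\).

\subsection{Ranks and examples}
\label{subsec:examples}

Let \(P,V\) be as in Corollary~\ref{cor:L0}, and let \(F(V)\) be the
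simple depth-graded quotient of \(U(\fa)\otimes_{U(\fa_{\ge0})}V\). This
is a finite irreducible conformal \(R\)-module, free over \(\C[d]\);
such modules are described in \cite{CK,BKLR,BKL,BKL2,BC}. For
\(Q=P\otimes V\) we have \(E(\widetilde Q)=\widetilde P\otimes F(V)\).
The degree-zero part of its quotient by \(T\) is a direct sum of
translates of \(P\), one for each element of a homogeneous
\(\C[d]\)-basis of \(F(V)\). It has no \(\fg\)-invariants, and so
\[
 \operatorname{rank}_{\C[L_0]}H(P\otimes V)
 =\operatorname{rank}_{\C[D]}P\cdot\operatorname{rank}_{\C[d]}F(V).
\]

For \(K^\epsilon(1)\), let \(G\in R\) be the odd generator with
\(G*_\lambda G=2L\). Here \(V=\C v\) with \(\Delta v=(\frac12-b)v\) and
\(b\ne\frac12\). The module \(F(V)\) has the basis \(v\),
\(w=G_{(0)}v\), and
\[
 G_p(q\otimes v)=t^pq\otimes w,\qquad
 G_p(q\otimes w)=-t^p(D+2bp)q\otimes v.
\]
The generators \(L_m\) of \cite{CLZ} are the negatives of ours. Let
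\(P'\) be obtained from \(P\) by adding \(\epsilon(1-2b)\) to \(D\). In
the notation of \cite[Definition~2.2]{CLZ}, the assignment
\(\overline q\mapsto q\otimes v\), \(q\mapsto-t^{-\epsilon}q\otimes w\)
is an isomorphism
\[
 H_{\epsilon,b}(P)\simeq\Pi H(P'\otimes V).
\]
Together with Theorem~\ref{thm:main}(iii), this recovers
\cite[Theorem~1.1]{CLZ}. Even for \(N=1\), our class is larger. For
\(\mu\notin\Z\), the simple \(\D\)-module
\[
 P_\mu=\C[t^{\pm1},(t-1)^{-1}](t-1)^\mu,\qquad D=t\,\partial_t,
\]
has no \(D\)-eigenvectors. It is not finitely generated over \(\C[D]\),
since \(D\) does not increase the order of a pole at \(0\).

Finally, the parameter \(Q\) in Theorem~\ref{thm:main} need not be a
tensor product. In type \(K^\epsilon(3)\), let \(e,h,f\) be a standard
basis of \(\fs\simeq\mathfrak{sl}_2\) with \(e\) acting on \(V_1\) as
the shift. Let \(V\) be a simple quotient of \(V_1\), with \(\Delta=1\).
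Twist \(P_\mu\otimes V\) by the automorphism of \(\cZ\) that fixes
\(t,h,\Delta\) and sends
\[
 e\mapsto te,\qquad f\mapsto t^{-1}f,\qquad D\mapsto D-h/2.
\]
The result is an effective simple module of finite Cartan rank on which
\(t\) has no eigenvector, while \(eq=tq\) for some \(q\ne0\). In a
tensor product, the first components of such a vector would span a
finite-dimensional \(t\)-stable space.

\end{document}
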